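\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\af}{\mathsf{AF}}
\newcommand{\ml}{\mathsf{ML}}
\newcommand{\id}{\mathsf{ID}}
\newcommand{\cabi}{\Pi^1_1\text{-}\mathsf{CA}+\mathsf{BI}}
\newcommand{\acc}{\operatorname{Acc}}
\newcommand{\abs}{\operatorname{Abs}}
\newcommand{\ari}{\operatorname{ar}}
\newcommand{\halt}{\operatorname{Halt}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\pos}{\operatorname{Pos}}
\newcommand{\good}{\operatorname{Good}}
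\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\kriz}{K\v{r}\'{\i}\v{z}}

\title{Almost Full Kruskal Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Higman and Kruskal are known to hold constructively when well quasi orders are replaced by inductively almost full relations, which need be neither decidable nor transitive. We show that the same is true for Friedman's gap condition, for its extension to ordinal labels due to \kriz, and for labelled graph minors. All proofs take place in Martin-L\"of type theory with $W$-types and one universe. First, we give a short inductive replacement for the minimal bad sequence argument. It proves a uniform Kruskal theorem with gap condition over any well order, and it shows that Kruskal derivatives preserve almost fullness. Secondly, we prove a transfer theorem: if $\Pi^1_1$-comprehension with bar induction proves that a primitive recursive construction preserves well partial orders, then type theory proves that it preserves almost full relations on arbitrary types. In view of the analysis by Krombholz and Rathjen, this covers the labelled minor and immersion theorems of Robertson and Seymour.
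\end{abstract}

\maketitle

\section{Introduction}

Many theorems on well partial orders say that some data type preserves this property. Freund, Rathjen and Weiermann~\cite{frw} have isolated a common source of such results, the uniform Kruskal theorem: if a suitable transformation~$W$ preserves well partial orders, then its initial fixed point is a well partial order. Freund~\cite{freund-gap} has turned the fixed point into a new transformation~$\T W$, the Kruskal derivative, and has obtained Friedman's gap condition~\cite{simpson85} by iteration. In~\cite{freund-bh} he connects this construction with the collapsing functions of ordinal analysis. In~\cite{freund-kf} he extends the uniform theorem to the gap condition with ordinal labels, which had been conjectured by Friedman and established for trees by \kriz~\cite{kriz}. The proofs of well partial orderedness all rest on minimal bad sequences~\cite{nash-williams}. Even the well foundedness of collapsing functions is derived in this way in~\cite[Corollary~4.3]{freund-bh}, although these functions were invented as a tool of constructive proof theory. The present paper is about the constructive status of this circle of results.

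The appropriate constructive notion is that of an almost full relation~\cite{veldman-bezem,vcw}. Given a binary relation~$R$ on~$X$, a list $\ang{x_0,\dots,x_{n-1}}$ is good if $x_i\mathrel Rx_j$ holds for some~$i<j$. One calls $R$ almost full if the good lists form an inductive bar. In other words, there is a well founded strategy that asks for elements of~$X$ until it can exhibit a good pair. Classically, the almost full quasi orders are the well quasi orders. Constructively, it is important that neither decidability nor transitivity is assumed. A simple example is the relation $|x-y|<\varepsilon$ on the real unit interval.

It has taken considerable work to establish the basic theorems in this generality. Closure under products is the intuitionistic Ramsey theorem of Veldman and Bezem~\cite{veldman-bezem} (see~\cite{vcw} for the inductive version). Higman's lemma was treated by Coquand and Fridlender~\cite{coquand-fridlender} for two letters and by Fridlender~\cite{fridlender} in general (see also~\cite{bbs}). Seisenberger~\cite{seisenberger} has given an inductive proof of Kruskal's theorem for decidable orders, and Goubault-Larrecq~\cite{goubault} has treated a topological variant. Veldman~\cite{veldman} has proved Kruskal's theorem for arbitrary relations, in Brouwer's intuitionistic analysis. His proof was carried over to type theory by Larchey-Wendling~\cite{larchey}. To our knowledge, this is where the development has stopped. We know of no corresponding result for the gap condition on trees or for graph minors. We will prove the following in Martin-L\"of type theory:
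\begin{enumerate}
\item If $W$ preserves almost full relations, then its fixed point with gap condition over any well order~$\nu$ is almost full (Theorem~\ref{thm:gap}). In particular, the Kruskal derivative $\T W$ preserves almost full relations, and the theorems of Kruskal, Friedman and \kriz{} hold for vertex labels from any almost full relation (Corollaries~\ref{cor:derivative} and~\ref{cor:kriz}).
\item Any primitive recursive~$W$ preserves almost full relations, provided that the classical theory $\cabi$ proves that it preserves well partial orders (Theorem~\ref{thm:transfer}).
\item Finite graphs with labels from an almost full relation are almost full under minors and under immersions (Corollary~\ref{cor:graphs}).
\end{enumerate}
We use no impredicative quantification, no Markov principle and none of Brouwer's axioms. The proof of~(1) is direct and takes about two pages. Result~(3) follows from~(2) and the classical upper bound of Krombholz and Rathjen~\cite{krombholz-rathjen}, which we use as a cited result.

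Let us delimit the claim of novelty. For trees and graphs, the classical readings of our statements are known theorems. For specific decidable orders, one can also obtain constructive proofs from ordinal analysis~\cite{rathjen-weiermann,gordeev} or from the conservativity of classical over intuitionistic inductive definitions~\cite{bfps}. These methods work with the decidable tree of bad sequences of a countable order. No such tree is available for an undecidable relation on an arbitrary type. What is new is that the theorems hold in this generality, and that (1) holds uniformly for transformations~$W$ that may themselves be undecidable.

We now describe the idea behind~(1). In the classical proof one fixes a minimal bad sequence and shows that the immediate subtrees of its members form a well partial order. We will consider all finite approximations to such a sequence at once. Each vertex of a tree is annotated with a list of trees, which records an approximation. The embedding relation is enlarged so that a vertex may also be matched by finding a good pair that involves its annotation. The enlarged relation has no reason to be transitive, but it is almost full on the accessible trees. Hence the hypothesis on~$W$ can be applied, and it is applied only once. So the absence of transitivity, which might look like an obstacle, is what makes the argument short. The use of accessible parts, one for each label, is borrowed from the well ordering proofs of ordinal analysis (see~\cite{bfps}). That finite lists can stand in for a minimal bad sequence goes back to~\cite{coquand-fridlender}.

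For~(2) we build a forcing model of the classical theory inside type theory. It contains a generic sequence of labelled structures, and the relation between the labels becomes an ordinary set of numbers. The inductive definitions in this model are handled by a form of Buchholz's $\Omega$-rule~\cite[Chapter~IV]{bfps}. Classical logic is obtained by interpreting falsity as an inductively generated predicate, much as in the work of Coquand and Hofmann~\cite{coquand-hofmann}. The connection between inductive bars and generic sequences is familiar from sheaf semantics, and its use for well quasi orders has been advocated by I.~Blechschmidt. Our task is to combine these ingredients in such a way that the undecidable relation can be recovered from the model.

To sum up, the constructive theory of almost full relations extends well beyond Kruskal's theorem. Sections~\ref{sect:gap} and~\ref{sect:trees} treat recursive data types with gap condition, while Sections~\ref{sect:transfer} and~\ref{sect:graphs} treat the transfer theorem and graph minors.

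\section{Theory, part~1: almost full fixed points}\label{sect:gap}

In this section we adapt the notion of dilator to arbitrary relations and prove the uniform theorem with gap condition.

We argue informally in the type theory of~\cite{martin-lof}, with one universe that is closed under $W$-types. This theory will be denoted by~$\ml$. By a set we mean a type in the universe. Subsets and relations are families of such types. We may thus define subsets by strictly positive induction, and we may define families of subsets by well founded recursion. By a well order we mean a set with a strict linear order that satisfies trichotomy and in which each element is accessible. Concatenation of lists is written as juxtaposition, and $ux$ abbreviates~$u\ang x$.

\begin{definition}
Consider a relation $R$ on a set~$X$ and a subset~$A\subseteq X$. A list $\ang{x_0,\dots,x_{n-1}}$ over~$X$ is good if we have $x_i\mathrel Rx_j$ for some $i<j<n$. The lists that are barred in~$A$ are generated by the following clauses:
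\begin{enumerate}[label=(\roman*)]
\item Each good list is barred in~$A$.
\item If $ux$ is barred in~$A$ for every $x\in A$, then so is~$u$.
\end{enumerate}
We say that $R$ is almost full on~$A$ if the empty list is barred in~$A$.
\end{definition}

Bars can be transported along functions. We write $f(r)$ for the result of applying $f$ to each entry of a list~$r$.

\begin{lemma}\label{lem:transport}
Consider sets $X$ and $X'$ with a relation on each, a function $f:X'\to X$ that maps $A'\subseteq X'$ into $A\subseteq X$, and lists $u$ over~$X$ and $u'$ over~$X'$. Assume that $u'r$ is barred in~$A'$ for any list $r$ over~$A'$ such that $uf(r)$ is good. If $u$ is barred in~$A$, then $u'$ is barred in~$A'$.
\end{lemma}
\begin{proof}
For lists $r$ over~$A'$, we show that $u'r$ is barred in~$A'$ whenever $uf(r)$ is barred in~$A$, by induction over the derivation of the latter. Clause~(i) is covered by the assumption. For clause~(ii) and any $x\in A'$, the induction hypothesis for the premise $uf(r)f(x)$ shows that $u'rx$ is barred in~$A'$. So the same holds for~$u'r$.
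\end{proof}

In particular, a relation is almost full if it admits a function into an almost full relation that reflects related pairs. The next result is the substitute for passing to a subsequence with weakly increasing labels.

\begin{lemma}\label{lem:levels}
Consider a relation $R$ on~$X$, a subset $A\subseteq X$ and a function $\ell:X\to\nu$ into a well order. Put $A_{\geq\alpha}=\{x\in A\,|\,\ell(x)\geq\alpha\}$. If $\ang x$ is barred in $A_{\geq\ell(x)}$ for each $x\in A$, then $R$ is almost full on~$A$.
\end{lemma}
\begin{proof}
We show that a list $v$ is barred in~$A$ if it has a subsequence~$u$ that is barred in~$A_{\geq\alpha}$. The proof is by induction on~$\alpha$, with a side induction over the derivation for~$u$. If $u$ is good, then so is~$v$. In the case of clause~(ii), we show that $vx$ is barred in~$A$ for any~$x\in A$. For $\ell(x)\geq\alpha$ we use the side induction hypothesis and the subsequence~$ux$. For $\ell(x)<\alpha$ we use the main induction hypothesis and the subsequence~$\ang x$. Having proved the claim, we learn that $\ang x$ is barred in~$A$ for each~$x\in A$. So the empty list is barred in~$A$.
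\end{proof}

The dilators in~\cite{frw,freund-bh} are functors on partial orders with finite supports. Since we need to apply them to arbitrary relations, we work with an explicit presentation by constructors. A natural number is identified with the set of its predecessors.

\begin{definition}\label{def:dilator}
A relational dilator $W$ consists of a set~$C$ of constructors, a function $\ari:C\to\mathbb N$ and a predicate $\Delta(c,d,E)$, where $c,d\in C$ and $E$ is a decidable subset of $\ari(c)\times\ari(d)$. For a set~$X$, let $W(X)$ consist of the expressions $c(x_0,\dots,x_{\ari(c)-1})$ with $c\in C$ and entries $x_i\in X$. A relation $R$ between $X$ and~$Y$ induces a relation $W(R)$ between $W(X)$ and $W(Y)$, where
\begin{equation*}
c(x_0,\dots)\mathrel{W(R)}d(y_0,\dots)
\end{equation*}
holds if there is an $E$ with $\Delta(c,d,E)$ and $x_i\mathrel Ry_j$ for all $(i,j)\in E$. We call $W$ an $\af$-dilator if $W(R)$ is almost full on~$W(X)$ whenever $R$ is almost full on a set~$X$.
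\end{definition}

One should think of $E$ as the set of label comparisons that some embedding requires. For example, lists under the subsequence relation arise from $C=\mathbb N$ and $\ari(n)=n$, where $\Delta(m,n,E)$ says that $E$ is the graph of a strictly increasing function from~$m$ to~$n$. We do not assume that $\Delta$ is decidable, and we need no analogue of the normality condition from~\cite{frw}. For $A\subseteq X$ we identify $W(A)$ with the subset of those elements of $W(X)$ that have all entries in~$A$.

The following is the counterpart of the $\nu$-Kruskal fixed points from~\cite{freund-kf}.

\begin{definition}\label{def:fixed-point}
Given a relational dilator~$W$ and a well order~$\nu$, we generate a set $\T_\nu W$ of trees by adding $\alpha\star\sigma$ for all $\alpha\in\nu$ and $\sigma\in W(\T_\nu W)$. The label of this tree is $\ell(\alpha\star\sigma)=\alpha$, and its children are the entries of~$\sigma$. For $s=\alpha\star\sigma$ and $t=\beta\star\tau$, we declare that $s\leq t$ holds if we have $\alpha\leq\beta$ and one of the following clauses applies:
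\begin{enumerate}[label=(\roman*)]
\item We have $\sigma\mathrel{W(\leq)}\tau$.
\item We have $s\leq t'$ for a child $t'$ of~$t$.
\end{enumerate}
\end{definition}

This is a recursion over~$t$, since both clauses refer to its children only. For the rest of the section we fix $W$ and~$\nu$. Until the final theorem, we assume that $\nu$ has a least element~$0$.

\begin{definition}\label{def:annotated}
The set $\A$ of annotated trees is generated by adding $a=(\alpha,\sigma,u)$ for each $\alpha\in\nu$, each $\sigma\in W(\A)$ and each list $u$ over~$\A$. We call $\ell(a)=\alpha$ the label, the entries of $\sigma$ the children, and $u$ the annotation of~$a$. By erasing all annotations we get a tree $\underline a\in\T_\nu W$. For $t=\beta\star\tau\in\T_\nu W$, we declare that $a\sqsubseteq t$ holds if we have $\alpha\leq\beta$ and one of the following clauses applies:
\begin{enumerate}[label=(\roman*)]
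\item We have $\sigma\mathrel{W(\sqsubseteq)}\tau$.
\item We have $a\sqsubseteq t'$ for a child $t'$ of~$t$.
\item We have $b\sqsubseteq t$ for an entry $b$ of~$u$.
\item The list $ua$ is good.
\end{enumerate}
Here and below, $\A$ is equipped with the relation that holds between $a$ and $b$ if we have $a\sqsubseteq\underline b$.
\end{definition}

The predicate $a\sqsubseteq(\cdot)$ is defined by recursion over~$a$, with a side recursion over~$t$. This is legitimate in clause~(iv), because the left member of a good pair in $ua$ is an entry of~$u$. We will often use clause~(ii) in the form
\begin{equation}\label{eq:up}
a\sqsubseteq t'\text{ for a child $t'$ of $t$, and }\ell(a)\leq\ell(t)\quad\Rightarrow\quad a\sqsubseteq t.
\end{equation}

\begin{definition}\label{def:acc}
By recursion on $\alpha\in\nu$ we define subsets $M_\alpha$ and $\acc_\alpha$ of~$\A$:
\begin{enumerate}[label=(\roman*)]
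\item We have $a\in M_\alpha$ if $\ell(a)\geq\alpha$ and each child $b$ of~$a$ satisfies either $b\in M_\alpha$, or else $\ell(b)<\alpha$ and $b\in\acc_{\ell(b)}$.
\item We have $a\in\acc_\alpha$ if $\ell(a)=\alpha$, $a\in M_\alpha$ and $\ang a$ is barred in~$M_\alpha$.
\end{enumerate}
The elements of $\acc=\{a\in\A\,|\,a\in\acc_{\ell(a)}\}$ are called accessible.
\end{definition}

Clause~(i) is a side recursion over~$a$, which does only refer to the sets $\acc_\gamma$ with $\gamma<\alpha$. Hence $M_\alpha$ is available when we form the inductive definition in clause~(ii).

\begin{lemma}\label{lem:acc}
The following holds:
\begin{enumerate}[label=(\alph*)]
\item Any accessible $a$ with $\ell(a)\geq\alpha$ lies in~$M_\alpha$.
\item If all children of $a$ are accessible, then we have $a\in M_{\ell(a)}$.
\item The relation on $\A$ is almost full on~$\acc$.
\end{enumerate}
\end{lemma}
\begin{proof}
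By induction over~$a$ we show that $a\in M_\beta$ implies $a\in M_\alpha$, for all~$\beta\geq\alpha$. Let $b$ be a child of~$a$. If we have $b\in M_\beta$, the induction hypothesis yields~$b\in M_\alpha$. In the other case $b$ is accessible. This suffices for $\ell(b)<\alpha$, while for $\ell(b)\geq\alpha$ we apply the induction hypothesis to $b\in M_{\ell(b)}$. Now (a) follows from $\acc_\beta\subseteq M_\beta$, and (b) follows by applying (a) to the children with label at least~$\ell(a)$. For accessible~$a$, part~(a) and Lemma~\ref{lem:transport} show that $\ang a$ is barred in $\acc_{\geq\ell(a)}\subseteq M_{\ell(a)}$. So Lemma~\ref{lem:levels} yields~(c).
\end{proof}

We now introduce the operation that writes a given list into a tree. Fix $\alpha\in\nu$ and a list $u$ over~$\A$ whose entries have label at most~$\alpha$. For $a=(\beta,\sigma,v)$ we put
\begin{equation*}
a^*=\begin{cases}
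a & \text{if $\beta<\alpha$},\\
(\beta,\sigma^*,u) & \text{if $\beta\geq\alpha$},
\end{cases}
\end{equation*}
where $\sigma^*$ results from~$\sigma$ when each entry~$b$ is replaced by~$b^*$. Note that $a$ and $a^*$ have the same underlying tree. The new annotation may create new inequalities, but each of them can be traded for a good pair that involves~$u$:

\begin{lemma}\label{lem:reflect}
Assume $\ell(a)\geq\alpha$ and $a^*\sqsubseteq t$. Then we have $a\sqsubseteq t$, or some entry $e$ of~$u$ satisfies $e\sqsubseteq t$, or the list $ua$ is good.
\end{lemma}
\begin{proof}
We argue by induction over~$t$, for all~$a$ at once. For any entry $e$ of~$u$ we have
\begin{equation}\label{eq:labels}
\ell(e)\leq\alpha\leq\ell(a)\leq\ell(t).
\end{equation}
If $a^*\sqsubseteq t$ holds by clause~(iii) or~(iv) of Definition~\ref{def:annotated}, we get the second or third alternative. If it holds by clause~(ii), we use the induction hypothesis and~(\ref{eq:up}).

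Now assume that clause~(i) applies, with witness~$E$. Write $a_i$ and $t_j$ for the children of $a$ and~$t$. For each $(i,j)\in E$ we have $a_i^*\sqsubseteq t_j$. In the case of $\ell(a_i)<\alpha$ this says $a_i\sqsubseteq t_j$. Otherwise the induction hypothesis leaves three possibilities. The first is again $a_i\sqsubseteq t_j$. The second is that we have $e\sqsubseteq t_j$ for an entry $e$ of~$u$, which gives $e\sqsubseteq t$ by (\ref{eq:up}) and~(\ref{eq:labels}). The third is that $ua_i$ is good. Then $ua$ is good as well, because $e\sqsubseteq\underline{a_i}$ entails $e\sqsubseteq\underline a$, for the same reason. By inspecting the finitely many elements of~$E$, we thus reach one of the last two alternatives of the lemma, or we get $a_i\sqsubseteq t_j$ for all $(i,j)\in E$. In the latter case, $E$ witnesses $a\sqsubseteq t$.
\end{proof}

The following proposition takes the place of the minimal bad sequence argument. In its statement, $W(\A)$ carries the relation that is induced by the one on~$\A$.

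\begin{proposition}\label{prop:main}
Assume that $\ang{\sigma_0,\dots,\sigma_{n-1}}$ is barred in~$W(\acc)$. For any labels $\alpha_0\leq\dots\leq\alpha_{n-1}\leq\alpha$, the list
\begin{equation*}
u=\ang{(\alpha_0,\sigma_0,\ang{}),\dots,(\alpha_{n-1},\sigma_{n-1},\ang{})}
\end{equation*}
is then barred in~$M_\alpha$.
\end{proposition}
\begin{proof}
We use induction over the given derivation, for all choices of labels at once. If $\sigma_i$ and $\sigma_j$ form a good pair, then so do the corresponding entries of~$u$, by $\alpha_i\leq\alpha_j$ and clause~(i) of Definition~\ref{def:annotated}. In the remaining case, the induction hypothesis provides the following:
\begin{equation}\label{eq:ih}
\text{For $\sigma\in W(\acc)$ and $\beta\geq\alpha$, the list $u\,(\beta,\sigma,\ang{})$ is barred in $M_\beta$.}
\end{equation}
Consider the map $a\mapsto a^*$ that is determined by $\alpha$ and~$u$. By a side induction over~$a$, we show that $a\in M_\alpha$ entails $a^*\in\acc$.

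Write $a=(\beta,\sigma,v)$, where $\beta\geq\alpha$. A child $b$ of~$a$ either lies in $M_\alpha$ or is accessible with $b^*=b$. So the side induction hypothesis yields $\sigma^*\in W(\acc)$. By Lemma~\ref{lem:acc} we get $a^*\in M_\beta$. It remains to show that $\ang{a^*}$ is barred in~$M_\beta$. For $a^\circ=(\beta,\sigma^*,\ang{})$, we learn from~(\ref{eq:ih}) that $ua^\circ$ is barred in~$M_\beta$. We want to conclude by Lemma~\ref{lem:transport}, with the identity in the role of~$f$. So let $r$ be a list over~$M_\beta$ such that $ua^\circ r$ is good. We must show that $\ang{a^*}r$ is barred in~$M_\beta$. There are four possible locations for the good pair:
\begin{itemize}[label={--},leftmargin=1.5em]
\item If it lies within~$r$, then $\ang{a^*}r$ is good.
\item If it consists of an entry of $u$ and an entry $b$ of~$r$, then we get $a^*\sqsubseteq\underline b$ by clause~(iii) of Definition~\ref{def:annotated}, since $b\in M_\beta$ ensures $\ell(b)\geq\beta$.
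\item If it consists of $a^\circ$ and an entry $b$ of~$r$, then we also get $a^*\sqsubseteq\underline b$. Indeed, $a^\circ\sqsubseteq t$ implies $a^*\sqsubseteq t$ by induction over~$t$, as only clauses~(i) and~(ii) can apply to~$a^\circ$.
\item If it lies within $ua^\circ$, then $ua^*$ is good. Clause~(iv) yields $a^*\sqsubseteq\underline b$ for any $b\in M_\beta$. So all lists $\ang{a^*}rb$ with $b\in M_\beta$ are good.
\end{itemize}
In each case $\ang{a^*}r$ is barred in~$M_\beta$, which completes the side induction.

We now apply Lemma~\ref{lem:transport} to the map $a\mapsto a^*$ from $M_\alpha$ into~$\acc$. The empty list is barred in~$\acc$, by Lemma~\ref{lem:acc}. If $r$ is a list over $M_\alpha$ whose image is good, then we have $r_i^*\sqsubseteq\underline{r_j}$ for some $i<j$. Each alternative of Lemma~\ref{lem:reflect} shows that $ur$ is good. Hence $u$ is barred in~$M_\alpha$.
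\end{proof}

So far we have not assumed that $W$ preserves almost full relations. This assumption enters in our first main result:

\begin{theorem}[$\ml$]\label{thm:gap}
If $W$ is an $\af$-dilator and $\nu$ is a well order, then the relation $\leq$ is almost full on~$\T_\nu W$.
\end{theorem}
\begin{proof}
We may assume that $\nu$ has a least element~$0$, since adding one does not affect the relation between the old trees. By Lemma~\ref{lem:acc} and the assumption on~$W$, the empty list is barred in~$W(\acc)$. Proposition~\ref{prop:main} shows that it is barred in~$M_0$. As no label lies below~$0$, we have $M_0=\A$. For $s\in\T_\nu W$, let $\widehat s\in\A$ be the tree with the empty annotation at each vertex. Clauses~(iii) and~(iv) of Definition~\ref{def:annotated} do not apply to such trees. Hence $\widehat s\sqsubseteq t$ implies $s\leq t$, by induction over~$t$. We can conclude by Lemma~\ref{lem:transport}, applied to $s\mapsto\widehat s$.
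\end{proof}

\section{Application, part~1: derivatives and the gap condition}\label{sect:trees}

In this section we specialize Theorem~\ref{thm:gap} to Kruskal derivatives and to trees. We use one known result: in type theory, the disjoint union and the componentwise product of two almost full relations are almost full (see~\cite{vcw}, which uses an equivalent inductive definition).

Given a relational dilator $W$ and a relation $R$ on~$X$, we form a relational dilator $X+W$ by adding each $x\in X$ as a constructor of arity zero. We stipulate that $\Delta(x,y,\emptyset)$ means $x\mathrel Ry$, and that $\Delta$ never holds between an old and a new constructor. With $1$ the one-element order, put
\begin{equation*}
\T W(X)=\T_1(X+W).
\end{equation*}
This set is the initial solution of $Z\cong X+W(Z)$, and its relation is given by the clauses for Kruskal fixed points over~$X$ from~\cite{freund-gap}. The transformation $\T W$ is again a relational dilator. Its constructors are the elements of $\T W(1)$, and the arity counts the leaves that come from~$1$. We declare that $\Delta(c,d,E)$ holds if we have $c\leq d$ when these leaves are numbered and compared according to~$E$. This reproduces the given relation, since any inequality is due to finitely many instances of~$R$. As in~\cite{freund-gap,freund-bh}, we call $\T W$ the Kruskal derivative of~$W$.

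\begin{corollary}[$\ml$]\label{cor:derivative}
The Kruskal derivative of an $\af$-dilator is an $\af$-dilator.
\end{corollary}
\begin{proof}
If $R$ is almost full on~$X$, then $X+W$ is an $\af$-dilator, by the result on disjoint unions. Now use Theorem~\ref{thm:gap} with~$\nu=1$.
\end{proof}

In particular, the iterated derivatives $\mathsf S^0_n$ from~\cite[Section~5]{freund-bh}, which describe sequences with gap condition, preserve almost full relations.

We now turn to finite rooted trees in which the children of each vertex are ordered. Assume that each vertex $v$ carries labels $\alpha(v)\in\nu$ and $x(v)\in X$, where $X$ comes with a relation~$R$. A gap embedding is an injection $f$ between vertex sets that preserves infima and the order from left to right, and that has the following properties for each vertex~$v$:
\begin{itemize}[label={--},leftmargin=1.5em]
\item We have $x(v)\mathrel Rx(f(v))$.
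\item If $v$ has parent~$v'$, then $\alpha(w)\geq\alpha(v)$ holds for all $w\neq f(v')$ on the path from $f(v')$ to~$f(v)$. If $v$ is the root, it holds for all $w$ on the path from the root to~$f(v)$.
\end{itemize}
When $\alpha(v)$ is viewed as a label of the edge between $v$ and its parent, this includes the gap condition from~\cite{kriz}.

\begin{corollary}[$\ml$]\label{cor:kriz}
Let $\nu$ be a well order, and let $R$ be almost full on~$X$. Then gap embeddability is almost full on the finite trees with labels from $\nu$ and~$X$.
\end{corollary}
\begin{proof}
Due to the result on unions and products, $Z\mapsto 1+X\times Z$ is an $\af$-dilator, with one unary constructor for each element of~$X$. Its fixed point for $\nu=1$ is the set $\mathsf{Seq}(X)$ of lists, with the relation from Higman's lemma. As $X$ and~$R$ were arbitrary, Theorem~\ref{thm:gap} shows that $\mathsf{Seq}$ is an $\af$-dilator. It follows that $W(Z)=X\times\mathsf{Seq}(Z)$ defines an $\af$-dilator, with constructors in $X\times\mathbb N$. The elements of $\T_\nu W$ are the trees in question. By induction over~$t$, any inequality $s\leq t$ yields a gap embedding. Indeed, clause~(i) of Definition~\ref{def:fixed-point} sends the root to the root and the children into different children. Clause~(ii) prolongs the path to the image of the root by a vertex with label at least~$\ell(s)$. So the claim holds by Theorem~\ref{thm:gap}.
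\end{proof}

The case $\nu=1$ is Kruskal's theorem, as proved in~\cite{veldman,larchey}. For finite~$\nu$, Friedman's version~\cite{simpson85} demands $\alpha(f(v))=\alpha(v)$ in addition. To obtain it, replace $X$ by $X\times\nu$ with equality in the second component, and copy $\alpha(v)$ into that component. Equality on a finite order is almost full by the pigeonhole principle.

\section{Theory, part~2: transfer from classical proofs}\label{sect:transfer}

The method of Section~\ref{sect:gap} applies to recursive data types. In the present section we show how to use a classical proof without looking at its structure.

Call a relational dilator primitive recursive if we have $C=\mathbb N$ and both $\ari$ and $\Delta$ are given by primitive recursive definitions. We fix such a~$W$ for the entire section. In second order arithmetic, the statement that $W$ preserves well partial orders will mean the following: for any well partial order $\trianglelefteq$ on a set $X\subseteq\mathbb N$, each infinite sequence in $W(X)$ contains a good pair with respect to~$W(\trianglelefteq)$. The classical theory $\cabi$ consists of $\Pi^1_1$-comprehension, full induction, and transfinite induction for all formulas along any well founded relation (see~\cite{simpson09}).

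We start with two steps on the classical side. The first removes transitivity. The construction is due to Pouzet~\cite{pouzet}, and we recall it to confirm the base theory.

\begin{lemma}[$\Pi^1_1\text{-}\mathsf{CA}_0$]\label{lem:pouzet}
Let $R$ be a relation on $X\subseteq\mathbb N$ such that each infinite sequence contains a good pair. Then $R$ contains a well partial order on~$X$.
\end{lemma}
\begin{proof}
Constant sequences show that $R$ is reflexive. By recursion on $m\in X$, declare that $m\trianglelefteq n$ holds if we have $m=n$, or if we have $m<n$ and $m\mathrel Rn$ while any $k<m$ with $k\trianglelefteq m$ satisfies $k\trianglelefteq n$. This is a partial order contained in~$R$. If it has an infinite bad sequence, $\Pi^1_1$-comprehension yields a lexicographically least one, say $n_0,n_1,\dots$. Ramsey's theorem provides an infinite set $H$ with $n_i<n_j$ and $n_i\mathrel Rn_j$ for all $i<j$ in~$H$. For any such pair there is a $k<n_i$ with $k\trianglelefteq n_i$ and $k\ntrianglelefteq n_j$. By repeated use of the pigeonhole principle, we can shrink~$H$ so that $k=k_i$ does not depend on~$j$. Consider the $n_i$ with $i<\min H$, followed by the $k_i$ with $i\in H$. This sequence is bad by transitivity, and it is lexicographically smaller.
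\end{proof}

The second step is a passage to first order logic. We fix bijective codings of pairs and lists of numbers. Extend the language of arithmetic (with symbols for the primitive recursive functions) by two binary predicates $G$ and~$J$, and write $J_k(n)$ for~$J(k,n)$. The idea is that $G$ is the graph of a sequence of constructors, that $J_0$ compares their argument positions, and that the other $J_k$ are iterated hyperjumps. Abbreviate
\begin{align*}
Y_k&=\{\ang{0,\ang{i,c}}\,|\,G(i,c)\}\cup\{\ang{j+1,n}\,|\,j\leq k\text{ and }J_j(n)\},\\
\pos&=\{\ang{i,a}\,|\,\text{there is a $c$ with $G(i,c)$ and $a<\ari(c)$}\}.
\end{align*}
Let $\halt(e,s,y)$ say that machine~$e$ halts within $|s|$ steps and only consults the initial segments $s$ and~$y$ of its two oracles. We write $\halt_k(e,s)$ if this holds for the initial segment $y$ of length $|s|$ of the characteristic function of~$Y_k$. Finally, let $\cl_{k,e}(\varphi)$ be the formula
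\begin{equation*}
\forall s\,(\halt_k(e,s)\to\varphi(s))\land\forall s\,(\forall m\,\varphi(sm)\to\varphi(s)).
\end{equation*}

\begin{definition}\label{def:id}
The classical theory $\id$ extends Peano arithmetic, with induction for the entire language, by the universal closures of the following axioms, where $\varphi$ is any formula:
\begin{enumerate}[label=(\Alph*)]
\item For each $i$ there is a unique $c$ with $G(i,c)$.
\item We have $\cl_{k,e}(\psi)$ for the formula $\psi(s)=J_{k+1}(\ang{e,s})$.
\item If we have $\cl_{k,e}(\varphi)$ and $J_{k+1}(\ang{e,s})$, then we have $\varphi(s)$.
\item Assume that $\varphi(s)$ holds whenever we have $J_0(\ang{s_i,s_j})$ for some $i<j<|s|$, and whenever we have $\varphi(sn)$ for all $n\in\pos$. Then we have $\varphi(\ang{})$.
\end{enumerate}
Let $\good$ be the sentence which asserts that there are $i<j$ and $c,d,E$ with
\begin{equation}\label{eq:good}
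G(i,c)\land G(j,d)\land\Delta(c,d,E)\land\forall(a,b)\in E\;J_0(\ang{\ang{i,a},\ang{j,b}}).
\end{equation}
\end{definition}

The following uses the standard interpretation of $\cabi$ in $\omega$ times iterated inductive definitions, due to Feferman~\cite{feferman}.

\begin{lemma}\label{lem:id}
If $\cabi$ proves that $W$ preserves well partial orders, then $\id$ proves $\good$.
\end{lemma}
\begin{proof}
Let the set variables range over the sets that are computable in some~$Y_k$, represented by indices. Under this interpretation, $J_{k+1}(\ang{e,\ang{}})$ holds precisely if each function $f$ has an initial segment $s$ with $\halt_k(e,s)$. The forward direction is an instance of~(C). If $J_{k+1}(\ang{e,\ang{}})$ fails, then (B) allows us to compute a function from $Y_{k+1}$ whose initial segments $s$ all falsify $J_{k+1}(\ang{e,s})$, and hence $\halt_k(e,s)$. By considering machines that ignore~$f$, we see that our sets are closed under the Turing jump. Kleene's normal form theorem then yields $\Pi^1_1$-comprehension. Given a well founded relation~$\prec$ that is computable in~$Y_k$, let machine $e$ search for a place where $f$ fails to descend. We get $J_{k+1}(\ang{e,\ang{}})$. To derive $\prec$-induction for a progressive formula~$\psi$, use (C) for the following property of~$s$: if $s$ is descending, then $\psi(m)$ holds for each $m$ such that $sm$ is descending. So the interpretation validates $\cabi$.

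Now $\pos$ and $J_0$ are sets of the interpretation. Any sequence $f$ in $\pos$ contains a good pair with respect to~$J_0$. To see this, use (D) for the statement that $f$ has a good pair if $s$ is an initial segment of~$f$. By Lemma~\ref{lem:pouzet}, the relation $J_0$ contains a well partial order $\trianglelefteq$ on~$\pos$. Writing $c_i$ for the number with $G(i,c_i)$, consider the elements $c_i(\ang{i,0},\dots,\ang{i,\ari(c_i)-1})$ of $W(\pos)$. By assumption, two of them form a good pair with respect to~$W(\trianglelefteq)$. This entails $\good$.
\end{proof}

We return to $\ml$ and fix a set $X$ with an almost full relation~$R$. Our aim is a forcing model of $\id$ in which $G$ and $J_0$ describe a generic sequence in~$W(X)$.

\begin{definition}
A condition $p$ consists of a list over $W(X)$ and a finite set of pairs $(j,n)\in\mathbb N^2$. We say that $p$ rejects these pairs, and we call $j$ the level of~$(j,n)$. We write $q\supseteq p$ if the list of $p$ is an initial segment of the list of~$q$ and $q$ rejects each pair that $p$ rejects. A position of $p$ is a number $m=\ang{i,a}$ such that the list of $p$ has an $i$-th member $c(x_0,\dots)$ with $a<\ari(c)$. In this case we put $p(m)=x_a$.
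\end{definition}

A rejected pair $(j,n)$ stands for the assumption $\neg J_j(n)$. We write $p\sigma$ for the result of appending $\sigma$ to the list, and $p+(j,n)$ for the result of rejecting one more pair. For $k\leq\omega$, the condition $p{\restriction}k$ results from $p$ when we forget the rejected pairs of level~$\geq k$. If the list of $q$ extends the list of~$p$, then $p\cup q$ has the list of~$q$ and the rejected pairs of both conditions.

\begin{definition}\label{def:absurd}
By recursion on $k\leq\omega$, we define a predicate $\abs_k$ on conditions. Once $\abs_{j+1}$ is given, we use the following terminology. A condition $p$ accepts $(j,n)$ if we have $\abs_{j+1}(p+(j,n))$. It decides $(j,n)$ if it accepts or rejects this pair. It verifies a binary string $y$ for~$Y_j$ if the following holds for each $l<|y|$:
\begin{itemize}[label={--},leftmargin=1.5em]
\item For $l=\ang{0,\ang{i,c}}$, the list of $p$ has an $i$-th member, and we have $y_l=1$ precisely if its constructor is~$c$.
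\item For $l=\ang{i+1,n}$ with $i\leq j$, the pair $(i,n)$ is accepted by $p$ if $y_l=1$, and it is rejected by $p$ if $y_l=0$.
\item For any other~$l$ we have $y_l=0$.
\end{itemize}
The predicate $\abs_k$ is generated inductively. We have $\abs_k(p)$ if one of the following clauses applies:
\begin{enumerate}
\item The list of $p$ is good with respect to~$W(R)$.
\item We have $\abs_k(p\sigma)$ for all $\sigma\in W(X)$.
\item We have $k>0$, and $p$ rejects $(0,\ang{m,n})$ for positions with $p(m)\mathrel Rp(n)$.
\item For some $j$ with $j+1<k$, the condition $p$ rejects $(j+1,\ang{e,s})$ and verifies a string $y$ for $Y_j$ with $|y|=|s|$ and $\halt(e,s,y)$.
\item For some $j$ with $j+1<k$, the condition $p$ rejects $(j+1,\ang{e,s})$, and we have $\abs_k(p+(j+1,\ang{e,sm}))$ for all~$m\in\mathbb N$.
\item For some pair $(j,n)$ with $j+1<k$, we have $\abs_k(q)$ for all $q\supseteq p$ that decide~$(j,n)$.
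\end{enumerate}
We call $p$ absurd if we have $\abs_\omega(p)$.
\end{definition}

Clause~(6) is our version of the $\Omega$-rule. Its premises are indexed with the help of $\abs_{j+1}$, which is already defined because of $j+1<k$. So each $\abs_k$ is given by a strictly positive induction. We have $\abs_k\subseteq\abs_{k'}$ for $k\leq k'$, as more clauses become available. For $k=0$ only (1) and~(2) apply, so that $\abs_0(p)$ says that the list of $p$ is barred in~$W(X)$.

\begin{lemma}\label{lem:monotone}
If we have $\abs_k(p)$ and $q\supseteq p{\restriction}k$, then we have $\abs_k(q)$. Hence, if $p$ accepts $(j,n)$, then so does any $q\supseteq p{\restriction}(j+1)$.
\end{lemma}
\begin{proof}
We use induction on $k$ and a side induction over the derivation of $\abs_k(p)$. The second claim is thus available for $j+1<k$. Clauses (1), (3), (4) and~(5) can be applied to $q$ as they were to~$p$, with the side induction hypothesis for the premises of~(5). Consider clause~(2). If the list of $q$ is longer than that of~$p$, we have $q\supseteq(p\sigma){\restriction}k$ for some~$\sigma$, and the side induction hypothesis gives $\abs_k(q)$. Otherwise it gives $\abs_k(q\sigma)$ for all~$\sigma$, and we can apply~(2). In the case of clause~(6), let $q'\supseteq q$ decide $(j,n)$. Then $p\cup q'$ extends $p$ and decides the same pair, so that it occurs among the premises. In view of $q'\supseteq(p\cup q'){\restriction}k$ we get $\abs_k(q')$. Now (6) yields $\abs_k(q)$.
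\end{proof}

The next result shows that the higher levels are conservative over the lower ones. It corresponds to the collapsing lemma for the $\Omega$-rule.

\begin{proposition}\label{prop:collapse}
If $p$ is absurd and only rejects pairs of level below $k\in\mathbb N$, then we have $\abs_k(p)$.
\end{proposition}
\begin{proof}
We use induction over the derivation of $\abs_\omega(p)$, for all $k$ at once. Instances of (1) to~(5) are available for $\abs_k$, due to the assumption on~$p$, and their premises satisfy the same assumption. Consider an instance of~(6) for a pair $(j,n)$.

First assume $j+1<k$. If $q\supseteq p$ decides $(j,n)$, then so does $q{\restriction}k\supseteq p$, by Lemma~\ref{lem:monotone}. The induction hypothesis yields $\abs_k(q{\restriction}k)$ and hence $\abs_k(q)$. So we can apply~(6) for $\abs_k$.

Now assume $j+1\geq k$. The condition $p+(j,n)$ occurs among the premises and only rejects pairs of level below $j+1$. By induction hypothesis we get $\abs_{j+1}(p+(j,n))$, which says that $p$ accepts $(j,n)$. But then $p$ itself occurs among the premises. The induction hypothesis for this premise yields $\abs_k(p)$.
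\end{proof}

To define forcing, we take $\bot,\land,\to$ and $\forall$ as primitive and define the other connectives classically. Closed terms are identified with their values.

\begin{definition}
Any condition refutes $\bot$ and the false equations. A condition refutes $J_j(n)$ if it rejects $(j,n)$. It refutes $G(i,c)$ if its list has an $i$-th member with a constructor different from~$c$. For an atomic sentence~$\theta$, we write $p\Vdash\theta$ if each $q\supseteq p$ that refutes $\theta$ is absurd. The remaining clauses are those of Kripke semantics with domain~$\mathbb N$. In particular, $p\Vdash\varphi\to\psi$ means that each $q\supseteq p$ with $q\Vdash\varphi$ satisfies $q\Vdash\psi$.
\end{definition}

Forcing is preserved under extensions. By Lemma~\ref{lem:monotone}, we have $p\Vdash\bot$ precisely if $p$ is absurd, and a condition that accepts $(j,n)$ forces $J_j(n)$. A condition that refutes $\theta$ forces~$\neg\theta$. If the $i$-th constructor in $p$ is~$c$, then $p$ forces $G(i,c)$, as no extension refutes it. It follows that a condition which verifies $y$ for $Y_j$ will force that $y$ is an initial segment of the characteristic function of~$Y_j$.

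\begin{lemma}\label{lem:logic}
Forcing is sound for classical logic and validates Peano arithmetic in the extended language. Furthermore, $p\Vdash\varphi$ holds if $\varphi$ is forced by all $q\supseteq p$ with a given one of the following properties:
\begin{enumerate}[label=(\alph*)]
\item The list of $q$ has an $i$-th member, for a fixed~$i$.
\item The condition $q$ decides a fixed pair $(j,n)$.
\item The condition $q$ verifies some string of length $l$ for~$Y_j$, for fixed $l$ and~$j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Kripke semantics is sound for minimal logic. Assume $p\Vdash\neg\neg\theta$ for atomic~$\theta$. Any $q\supseteq p$ that refutes $\theta$ forces $\neg\theta$ and is thus absurd. Hence $\neg\neg\theta\to\theta$ is forced. In minimal logic, this property is inherited by formulas that are built with $\land$, $\to$ and~$\forall$, so that we get classical logic. The axioms for equality and for the function symbols are immediate, and the induction axioms follow by induction in~$\ml$.

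For the second claim, we may take $p'\supseteq p$ with $p'\Vdash\neg\varphi$ and show that $p'$ is absurd. All its extensions with the given property are absurd. In case~(a) we conclude by at most $i+1$ nested uses of clause~(2), and in case~(b) by clause~(6). Case~(c) follows by finitely many applications of (a) and~(b).
\end{proof}

When we use the second part of the lemma, we will simply say that $p$ may be assumed to have the property in question.

\begin{proposition}\label{prop:model}
Each axiom of $\id$ is forced by every condition.
\end{proposition}
\begin{proof}
For~(A) we may assume that the list has an $i$-th member, and then the claim is clear.

Concerning~(B), first assume that $p$ forces $\halt_k(e,s)$. We may assume that $p$ verifies a string $y$ of length $|s|$ for~$Y_k$. If $\halt(e,s,y)$ fails, then $p$ forces $\neg\halt_k(e,s)$, so that it is absurd and forces everything. If it holds, then clause~(4) shows $p\Vdash J_{k+1}(\ang{e,s})$. Now assume that $p$ forces $J_{k+1}(\ang{e,sm})$ for all~$m$. If $q\supseteq p$ rejects $(k+1,\ang{e,s})$, then each $q+(k+1,\ang{e,sm})$ is absurd. Hence $q$ is absurd by clause~(5), as required.

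For~(C), assume that $p$ forces $\cl_{k,e}(\varphi)$, $J_{k+1}(\ang{e,s_0})$ and $\neg\varphi(s_0)$. We must show that $p$ is absurd. We may assume that $p$ decides $(k+1,\ang{e,s_0})$. If it rejects this pair, we are done. So let it accept the pair, which means that $\abs_{k+2}$ holds for $p+(k+1,\ang{e,s_0})$. Say that $q\supseteq p$ imitates a condition $r$ if we have $q\supseteq r{\restriction}(k+1)$ and the following holds for each pair of level $k+1$ that $r$ rejects: it is rejected by~$q$, or it has the form $(k+1,\ang{e,s})$ with $q\Vdash\neg\varphi(s)$. As $p$ imitates $p+(k+1,\ang{e,s_0})$, it suffices to show
\begin{equation*}
\abs_{k+2}(r)\text{ and $q$ imitates $r$}\quad\Rightarrow\quad\text{$q$ is absurd}.
\end{equation*}
We use induction over the derivation of $\abs_{k+2}(r)$. Clauses (1) to~(3) are treated as in the proof of Lemma~\ref{lem:monotone}. For clause~(6), let $q'\supseteq q$ decide the relevant pair. Then $r\cup q'$ occurs among the premises and is imitated by~$q'$. So $q'$ is absurd, and (6) shows the same for~$q$. In clause~(4), the string $y$ is verified for some $Y_j$ with $j\leq k$. By Lemma~\ref{lem:monotone} it is also verified by~$q$. Thus (4) and~(5) can be applied to $q$ if the rejected pair that they mention is rejected by~$q$. Otherwise this pair is $(k+1,\ang{e,s})$ with $q\Vdash\neg\varphi(s)$, and it suffices to show $q\Vdash\varphi(s)$. In the case of~(4), this follows from $q\Vdash\halt_k(e,s)$ and $q\Vdash\cl_{k,e}(\varphi)$. In the case of~(5), any $q'\supseteq q$ that forces $\neg\varphi(sm)$ imitates the $m$-th premise and is thus absurd. By Lemma~\ref{lem:logic} we get $q\Vdash\forall m\,\varphi(sm)$, and we can again use $\cl_{k,e}(\varphi)$.

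Axiom~(D) is the place where we use that $R$ is almost full. Let $p$ force the assumptions of~(D). For any list $u$ that is barred in~$X$, we show the following by induction over the derivation: if $s$ is a list of positions of $q\supseteq p$ with $q(s)=u$, then we have $q\Vdash\varphi(s)$. If $u$ is good, clause~(3) yields $q\Vdash J_0(\ang{s_i,s_j})$ for some $i<j$, which suffices. In the induction step, it is enough to show that $q$ forces $\varphi(sn)$ for all $n\in\pos$. So consider $n=\ang{i,a}$ and a condition $q'\supseteq q$ that forces $n\in\pos$. We may assume that its list has an $i$-th member. If $n$ is a position of~$q'$, we use the induction hypothesis for $u\,q'(n)$. Otherwise $q'$ forces $n\notin\pos$ and is absurd. For the empty list $u$ we obtain $p\Vdash\varphi(\ang{})$.
\end{proof}

It remains to get back from $J_0$ to the relation~$R$. We cannot expect that $R$ holds whenever $J_0$ is forced. However, we may assume that it holds when our goal is absurdity:

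\begin{lemma}\label{lem:eliminate}
Assume that $p$ accepts $(0,\ang{m,n})$, where $m$ and $n$ are positions of~$p$. If $p(m)\mathrel Rp(n)$ implies that $p$ is absurd, then $p$ is absurd.
\end{lemma}
\begin{proof}
Let $q$ range over the conditions that result from $p$ by prolonging the list. We show that $\abs_1(q+(0,\ang{m,n}))$ implies that $q$ is absurd, by induction over the derivation. Only clauses (1) to~(3) can occur. Each of them can be applied to~$q$, except for an instance of (3) that concerns the added pair. Such an instance provides $p(m)\mathrel Rp(n)$, so that $p$ and hence $q$ is absurd. The lemma is the case $q=p$.
\end{proof}

We can now derive our second main result.

\begin{theorem}\label{thm:transfer}
Let $W$ be a primitive recursive relational dilator. If $\cabi$ proves that $W$ preserves well partial orders, then $\ml$ proves that $W$ is an $\af$-dilator.
\end{theorem}
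\begin{proof}
By Lemma~\ref{lem:id} we have a proof of $\good$ in~$\id$. Working in~$\ml$, let $R$ be almost full on~$X$. Lemma~\ref{lem:logic} and Proposition~\ref{prop:model} show that $\good$ is forced by the empty condition.

We claim that $\neg\good$ is forced as well. To see this, let $p$ force~(\ref{eq:good}) for specific $i<j$ and $c,d,E$. We must show that $p$ is absurd. We may assume that its list has members $\sigma_i$ and~$\sigma_j$, and that it decides $(0,\ang{\ang{i,a},\ang{j,b}})$ for each $(a,b)\in E$. The claim is immediate if the constructors of $\sigma_i$ and $\sigma_j$ are not $c$ and~$d$, if $\Delta(c,d,E)$ fails, or if one of the pairs is rejected. In the remaining case all these pairs are accepted. By clause~(1) and the definition of $W(R)$ we have
\begin{equation*}
p(\ang{i,a})\mathrel Rp(\ang{j,b})\text{ for all }(a,b)\in E\quad\Rightarrow\quad\text{$p$ is absurd}.
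\end{equation*}
The finitely many hypotheses can be removed one at a time, by applying Lemma~\ref{lem:eliminate} under the assumption of those that remain. So $p$ is absurd.

It follows that the empty condition is absurd. By Proposition~\ref{prop:collapse} it satisfies $\abs_0$. This means that the empty list is barred in~$W(X)$, i.\,e., that $W(R)$ is almost full.
\end{proof}

\section{Application, part~2: graph minors}\label{sect:graphs}

In this section we apply Theorem~\ref{thm:transfer} to the results of Robertson and Seymour~\cite{rs20,rs23}. Graphs are finite and without loops. They are given explicitly, with vertices and edges numbered, while their labels come from an arbitrary set $X$ with a relation~$R$. We consider three relations between labelled structures $G$ and~$H$.

A minor expansion of $G$ in $H$ sends the vertices $v$ of $G$ to disjoint non-empty connected subgraphs $f(v)$ of~$H$. It sends the edges injectively to edges, so that the image of an edge between $v$ and $w$ joins $f(v)$ and~$f(w)$. Here both vertices and edges carry labels. We demand that the label of each edge is $R$-related to the label of its image, and that the label of each vertex $v$ is $R$-related to the label of some vertex in~$f(v)$.

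An immersion sends the vertices of $G$ injectively to vertices of~$H$, and the edges to edge-disjoint paths between the images of their ends. Here the vertices carry labels, and the label of each vertex must be $R$-related to the label of its image.

For hypergraphs, a collapse of $H$ to $G$ sends the vertices $v$ of $G$ to disjoint non-empty sets $f(v)$ of vertices of~$H$. Each of them must be connected in the graph that joins two vertices when they lie on a common edge of~$H$. Edges are sent injectively to edges, so that $f(e)$ meets $f(v)$ whenever $e$ is incident with~$v$. Here the edges carry labels, and the label of $e$ must be $R$-related to the label of~$f(e)$.

By~\cite{rs23}, each of these relations is a well quasi order when the labels come from a well quasi order. According to the analysis by Krombholz and Rathjen~\cite[Sections~1 to~3]{krombholz-rathjen} (see also~\cite{krombholz}), these three labelled theorems can be proved in $\Pi^1_1\text{-}\mathsf{CA}_0$ with $\Pi^1_3$-induction and $\Pi^1_2$-bar induction. We only need the weaker bound $\cabi$.

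\begin{corollary}[$\ml$]\label{cor:graphs}
Let $R$ be almost full on~$X$. Then the minor relation and the immersion relation are almost full on the finite graphs with labels in~$X$. The same holds for the collapse relation on finite hypergraphs with labels in~$X$.
\end{corollary}
\begin{proof}
In each case, let the constructors be the codes of unlabelled structures, where a number that is no code stands for the empty structure. The arity is the number of vertices or edges that are to be labelled. Declare that $\Delta(G,H,E)$ holds if there is a map of the relevant kind for which the conditions on labels are satisfied when the labelled places are compared according to~$E$. This is a bounded search, so that we obtain a primitive recursive relational dilator~$W$. The relation in question is $W(R)$, since any map uses finitely many instances of~$R$. By the cited results, $\cabi$ proves that $W$ preserves well partial orders. Now Theorem~\ref{thm:transfer} applies.
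\end{proof}

Finally, the two parts of the paper can be combined. The dilators from the last proof are $\af$-dilators, so that Theorem~\ref{thm:gap} and Corollary~\ref{cor:derivative} apply to them. For example, $\ml$ proves almost fullness for graphs that are hereditarily labelled by graphs, under nested minors with a gap condition over any well order.

\end{document}
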